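# Peer effects for binary outcomes with fixed effects in small networks

Claude

*Autonomous unpublished manuscript*

**Abstract.** I ask whether peer effects on a binary outcome can be separated from unobserved group effects when groups are small and observed once. In a network game with incomplete information, I let the whole distribution of private shocks vary across networks and depend on covariates. If covariates can be nearly equal within a network, the own, contextual and endogenous effects are point identified up to scale whenever an undirected network has two players at distance four. With logistic shocks and a dispersed fixed effect, the peer effect is identified on every network of at least six players, including complete ones. I give a linear estimator that attains the minimax rate of the distribution-free model, and show that uniform root-$M$ estimation from $M$ networks is impossible even under the logit.

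***JEL Classification***: C14, C25, C31, C57

## 1 Introduction

Members of a group share an environment, and so behave alike even when nobody imitates anybody. Separating these correlated effects from peer effects is one of the problems posed by Manski (1993). In linear models, a network fixed effect can be differenced out, and Bramoullé, Djebbari and Fortin (2009) characterize the networks on which peer effects remain identified. For binary outcomes, the standard model is the incomplete information game of Brock and Durlauf (2001), extended to networks by Lee, Li and Lin (2014). To my knowledge, no corresponding result is available for it.

This paper considers many small networks, each observed once. Take smoking in classrooms. A permissive teacher raises every student's payoff from smoking. She also raises what each student expects her friends to do, by an unobserved amount that differs across students and is nonlinear in her attitude. Differencing removes the first channel but not the second, and estimating one effect per classroom creates an incidental parameter problem. The recent identification analyses of Houndetoungan (2026) and Lambotte (2025) therefore exclude network fixed effects.

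The main contribution of this paper is to show that the peer effect is nonetheless point identified, and to determine how fast it can be estimated.

1. With an unknown, network-specific distribution of shocks, all coefficients are identified up to scale under a condition on the observed network (Proposition 2).
2. With logistic shocks, the peer effect and its scale are identified on every network of six or more players. Action-specific tastes for conformity are identified on regular networks of eight or more (Proposition 3).
3. The logit model has no counterpart of the conditional likelihood for the peer effect, and no uniformly root-$M$ estimator (Proposition 4).
4. The minimax rate of the distribution-free model is $M^{-1/(d+6)}$, where $d$ is the dimension of the within-network variation in covariates (Proposition 5).

The approach has a parallel in Lambotte (2025). In his model, action-specific conformity brings the *second moment* of friends' actions into the best response. He evaluates it by factoring products of distinct players' actions into products of choice probabilities. He then identifies its coefficient by doubling the usual intransitive triad and moving the covariates of a distant player. I place the second moment in the estimating equation instead. When covariates are nearly equal, the group effect multiplies all differences in choice probabilities by one unknown slope. Cross-multiplying two such differences cancels the slope. If they belong to two pairs of players with no link between the pairs, the resulting products of unobserved beliefs are expectations of observed products of actions.

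One strand of the literature studies group unobservables in this game. Brock and Durlauf (2007) show that, in large groups, they destroy identification unless further restricted. Lee, Li and Lin (2014) and Lin, Shi and Zheng (2026) estimate fixed effects as parameters, which requires large groups, and Aguirregabiria and Mira (2019) assume heterogeneity with finite support. The closest paper is Volpe (2026), who leaves network effects unrestricted and instruments the actions of one part of a network with those of another. His approach is one of partial identification: it recovers differences between the interaction effects of types of agents. I recover the level.

A second strand handles fixed effects in other models of binary interactions. Boucher and Bramoullé (2020) use linear probabilities, Davezies, d'Haultfoeuille and Fougère (2009) let interactions run through latent outcomes, and Honoré and de Paula (2021) study panels of entry games with complete information.

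A third strand supplies tools. Localizing around equal covariates follows Honoré and Kyriazidou (2000), Hoderlein and White (2012), and Chernozhukov, Fernández-Val and Newey (2019), whose regressors are all observed. Lee (2007), Graham (2008), and de Paula and Tang (2012) use second moments of outcomes to learn about interactions. The perturbation of a distant player's covariates goes back to Bramoullé, Djebbari and Fortin (2009) and Houndetoungan (2026).

Section 2 presents the game and Section 3 its equilibrium. Section 4 treats identification and estimation. Longer proofs are in the Appendix.

## 2 Microfoundations

**Network.** There are $n$ players, with actions $y_i\in\{0,1\}$. The observed interaction matrix $G=[g_{ij}]$ is nonnegative, has a zero diagonal, and has rows summing to one, so no player is isolated. Links may be directed. The norm faced by $i$ is $\bar y_i=\sum_jg_{ij}y_j$. Everything below is conditional on $G$.

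**Characteristics.** The $n\times d_x$ matrix $X$ collects the covariates. Own and contextual effects enter through $c=X\gamma_1+GX\gamma_2$.

**Preferences.** Player $i$ privately observes her type $\eta_i$ and has utility
$$U_i=(c_i-\eta_i)y_i+\beta y_i\bar y_i .$$
The conformity payoff $-\frac\beta2(y_i-\bar y_i)^2$ yields the same choices after a shift of the types. The parameter is $\theta=(\gamma_1',\gamma_2',\beta)'$.

**Correlated effects.** Each network has its own distribution function $F$ of types. The players know $F$ and $X$. The researcher does not observe $F$, which is random and may depend on $X$.

**Assumption 1.** *Given $(X,F)$, types are i.i.d. with distribution $F$. For some constants $B$ and $L$, the density $f$ of $F$ is bounded by $B$ and $L$-Lipschitz, and $\rho=|\beta|B<1$.*

An additive fixed effect is the special case $F=F_0(\alpha+\cdot)$. Network-specific variances and shapes are also allowed. Since $F$ absorbs any term common to all players, I take $X$ to be demeaned within the network. It then lies in a space $\mathcal X$ of dimension $d=(n-1)d_x$, with Euclidean norm $\|\cdot\|$.

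## 3 Equilibrium Properties

Under rational expectations, the choice probabilities $p_i=\mathbb E[y_i\mid X,F]$ solve
$$p_i=F(u_i),\qquad u=c+\beta Gp. \tag{1}$$
As in Lee, Li and Lin (2014), this is a contraction in the sup norm, so the equilibrium is unique. Actions are independent given $(X,F)$.

At the *tie* $X=0$, all players have the same choice probability $p^0=F(\beta p^0)$. Define
$$t=f(\beta p^0),\qquad D=t(I-\beta tG)^{-1}c .$$
The slope $t$ is random, and it summarizes the first-order role of the correlated effect.

**Lemma 1.** *Let $w=u-\beta p^0\mathbf 1$ and $r=p-p^0\mathbf 1-tw$. Under Assumption 1, uniformly in $F$,*
$$w=O(\|X\|),\qquad r=O(\|X\|^2),\qquad p=p^0\mathbf 1+D+O(\|X\|^2).$$

*Proof.* Since $w=c+\beta G(p-p^0\mathbf 1)$ and $|p_i-p^0|\le B|w_i|$, we have $\|w\|_\infty\le\|c\|_\infty/(1-\rho)$. The Lipschitz condition gives $|r_i|\le Lw_i^2/2$. Finally, $(I-\beta tG)w=c+\beta Gr$ and $\|(I-\beta tG)^{-1}\|_\infty\le1/(1-\rho)$. ∎

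## 4 Econometric Model

The researcher observes $M$ independent copies of $(y,X)$, with $n$ fixed.

**Definition 1.** *A structure consists of $\theta$ and a conditional law of $F$ given $X$ that satisfy Assumption 1 for some $B$ and $L$. Two structures are observationally equivalent if they generate the same law of $(y,X)$.*

### 4.1 Identification

**Assumption 2.** *$X$ has a density $\pi\le\pi_1$ on $\mathcal X$. For some nonempty open cone $\mathcal C$ and some $h_0>0$, $\pi\ge\pi_0>0$ on $\{X\in\mathcal C:\|X\|\le h_0\}$.*

Members of a network can thus be arbitrarily similar. Neither exact ties nor large support are needed.

**Assumption 3.** *(i) The law $\mu_X$ of $t$ given $X$ converges weakly to a law $\mu$ as $X\to0$. (ii) For some covariate $\kappa$, $\mu\{t>0:\gamma_{1\kappa}\beta t+\gamma_{2\kappa}\ne0\}>0$.*

Part (i) is a continuity condition at a single point. Part (ii) says that endogenous and contextual effects do not always cancel. It is the counterpart of the condition that Bramoullé, Djebbari and Fortin (2009) require in the linear model.

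**Assumption 4.** *There are distinct players $i,j,k,\ell$ with no link in either direction between $\{i,j\}$ and $\{k,\ell\}$. With $a=e_i-e_j$ and $b=e_k-e_\ell$, where the $e$'s are unit vectors:*

*(i) $a',\,a'G,\,a'G^2,\,a'G^3$ are linearly independent;*

*(ii) $a',\,a'G,\,b',\,b'G$ are linearly independent.*

Assumption 4 involves only the observed network. Let $Z=[X,\;GX,\;Gy]$ and define the observable vector
$$S=(a'y)\,Z'b-(b'y)\,Z'a .$$

**Proposition 1.** *Under Assumptions 1 and 4, $\mathbb E[S'\theta\mid X,F]=O(\|X\|^3)$, uniformly in $F$.*

*Proof.* Because the pairs are not linked, $a'y$ and $b'Gy$ involve disjoint sets of players, as do $b'y$ and $a'Gy$. Take any vector $\tilde\theta$, and let $\tilde c=X\tilde\gamma_1+GX\tilde\gamma_2$. Conditional independence gives
$$\mathbb E[S'\tilde\theta\mid X,F]=(a'p)\,b'(\tilde c+\tilde\beta Gp)-(b'p)\,a'(\tilde c+\tilde\beta Gp). \tag{2}$$
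Set $\tilde\theta=\theta$. Since $a'\mathbf 1=b'\mathbf 1=0$, we have $a'p=t\,a'w+a'r$ and $a'u=a'w$, and likewise for $b$. The terms in $t$ cancel and leave $(a'r)(b'w)-(b'r)(a'w)$. Lemma 1 concludes. ∎

The restriction is linear in $\theta$ and involves neither $F$ nor beliefs. At a wrong parameter, (2) is of order $\|X\|^2$ rather than $\|X\|^3$. This gap yields the main result.

**Proposition 2.** *Suppose the true structure satisfies Assumptions 1 to 4. Then every observationally equivalent structure has parameter $\lambda\theta$ for some $\lambda>0$.*

The proof is in Appendix A. The competing structure need not satisfy Assumption 3. Scale cannot be identified, since rescaling $\theta$ and the types together leaves choices unchanged. Assumption 4 has a simple sufficient condition, proved in Appendix B.

**Corollary 1.** *Suppose that $g_{ij}>0$ if and only if $g_{ji}>0$, and that two players are at distance four. Then Assumption 4 holds.*

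Distance three suffices in the linear model with fixed effects. One more link therefore accommodates a binary outcome with an arbitrary shock distribution.

Some network condition is unavoidable. Suppose $G$ is *complete*, meaning $g_{ij}=1/(n-1)$ for $i\neq j$. Define $\tilde F$ implicitly by
$$\tilde F(z)=F\Big(z+\beta\,\frac{\mathbf 1'p-\tilde F(z)}{n-1}\Big).$$
This distribution function has a bounded Lipschitz density, and $p_i=\tilde F(c_i)$. The data are then always consistent with $\beta=0$.

### 4.2 Logistic Shocks

Knowing the shape of $F$ removes the network condition. Let $\Lambda$ be the logistic distribution function and $\alpha$ a network fixed effect. Following Lambotte (2025), let
$$p_i=\Lambda\big(\alpha+c_i+H_i(p)\big),\qquad H_i(p)=\beta^h\bar p_i+\frac{\Delta\beta}{2}\Big(\bar p_i^2+\sum_jg_{ij}^2p_j(1-p_j)\Big), \tag{3}$$
where $\bar p=Gp$ and $|\beta^h|+\frac32|\Delta\beta|<4$. The tastes for conformity when choosing the high and the low action are $\beta^h$ and $\beta^h+\Delta\beta$. The *homogeneous* model imposes $\Delta\beta=0$ and writes $\beta=\beta^h$. The *action-specific* model does not.

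Call an eigenvalue of $G$ *nontrivial* if it has a left eigenvector $v\in\mathbb C^n$ with $v'\mathbf 1=0$. The map $G'$ has trace $-1$ on the subspace $\{v:v'\mathbf 1=0\}$, so every network has a nonzero nontrivial eigenvalue.

**Proposition 3.** *Let Assumption 2 hold, and let the law of $\alpha$ given $X$ converge weakly to a law $\nu$ on $\mathbb R$ as $X\to0$. Suppose that $\gamma_1+\lambda\gamma_2\ne0$ for some nonzero nontrivial eigenvalue $\lambda$.*

*(i) In the homogeneous model, $\beta$ is identified if $n\ge6$ and $\nu$ has at least three support points.*

*(ii) In the action-specific model, $(\beta^h,\Delta\beta)$ is identified if $n\ge8$, $\nu$ has at least four support points, and all players have the same number $\bar d\ge2$ of equally weighted friends.*

*In both cases, $\gamma_1$ and $\gamma_2$ are also identified unless $G$ is complete.*

The proof is in Appendix C. The competing law of $\alpha$ given $X$ is again unrestricted. The eigenvalue condition holds for all $(\gamma_1,\gamma_2)$ outside a proper linear subspace, and in particular when $\gamma_1\ne0=\gamma_2$.

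Part (i) covers complete groups of a single size, where the linear model is not identified. The intuition is that the logistic slope is $t=p^0(1-p^0)$. The product $y_k(1-y_\ell)$ of two other players' actions therefore measures the slope of each network, up to noise and a vanishing bias. Peer effects change the response to covariates more where the slope is large, so dispersion in the fixed effect reveals them.

Without interactions, the fixed effect can be removed exactly at every $X$ (Chamberlain, 1980). Functional differencing (Bonhomme, 2012) searches for all exact restrictions of this kind. The next result shows that, generically, none is informative about $\beta$.

**Proposition 4.** *Consider the homogeneous logit model, with rational $G$ and $0<|\beta|<4$. There is a Lebesgue-null set $\mathcal N\subset\mathbb R^n$, invariant under adding constants, with the following properties.*

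*(i) Let $c\notin\mathcal N$. If a function of $y$ has mean zero for every $\alpha$ under $\beta$, it has mean zero for every $\alpha$ under every $\tilde\beta\in(-4,4)$.*

*(ii) Suppose that $c\notin\mathcal N$ almost surely and that $\alpha$ has full support given $X$. There are logit structures with parameter $(\gamma_1,\gamma_2,\beta+\delta)$ whose $\chi^2$ divergence from the true law of $(y,X)$ is $o(\delta^2)$ as $\delta\to0$. If $X$ has finite support, the divergence is zero for small $\delta$.*

The proof is in Appendix D. The step from (i) to (ii) follows the logic of Johnson (2004). The condition on $c$ holds if $X$ has a density and some $\gamma_{1\kappa}I+\gamma_{2\kappa}G$ is invertible.

By (ii), alternatives at distance $K/\sqrt M$ are asymptotically indistinguishable for every $K$. No estimator is thus uniformly root-$M$ consistent. With finitely many generic covariate values, $\beta$ is not identified at all, so Assumption 2 cannot simply be dropped.

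### 4.3 Estimation

I return to the distribution-free model and normalize the first coordinate of $\theta$. Let $\Theta=\{\theta:\theta_1=1,\ \|\theta\|\le\bar\theta\}$. Let $\zeta(X)$ list the monomials of degree two in orthonormal coordinates of $\mathcal X$. For a bandwidth $h$, define
$$\hat T=\frac1{Mh^{d+2}}\sum_{m=1}^M\mathbb 1\{\|X_m\|\le h\}\,\zeta(X_m/h)\,S_m',\qquad \hat\theta\in\arg\min_{\vartheta\in\Theta}\|\hat T\vartheta\| .$$
This is a linear instrumental variables estimator on the networks whose members are similar. It requires no equilibrium computation.

Appendix A shows that $\mathbb E[S\mid X]=J'\zeta(X)+o(\|X\|^2)$, for a matrix $J$ whose kernel is spanned by $\theta$. Fix a network satisfying Assumption 4. Let $\mathcal P$ be the class of structures and covariate densities that satisfy the following conditions with common constants:

- Assumption 1 holds, $|\beta|B\le\rho_0<1$, and $\theta\in\Theta$.
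- Assumption 2 holds with a circular cone of aperture $\omega$.
- $W_1(\mu_X,\mu)\le L_\mu\|X\|$, where $W_1$ is the Wasserstein distance.
- $\|J\vartheta\|\ge\sigma\|\vartheta\|$ whenever $\vartheta_1=0$.

The last two conditions are quantitative versions of Assumption 3.

**Proposition 5.** *(i) With $h=M^{-1/(d+6)}$, $\ \sup_{\mathcal P}\mathbb E\|\hat\theta-\theta\|=O(M^{-1/(d+6)})$.*

*(ii) Fix $B,L,L_\mu>0$, $\rho_0\in(0,1)$ and $\bar\theta>1$. If $\omega,h_0,\pi_0,\sigma$ are small enough and $\pi_1$ is large enough, then*
$$\liminf_{M\to\infty}\;M^{1/(d+6)}\,\inf_{\hat\beta}\,\sup_{\mathcal P}\,\mathbb E|\hat\beta-\beta|>0,$$
*where the infimum is over all estimators.*

The proof is in Appendix E. It builds two structures with different $\beta$ and the same $\mathbb E[y\mid X]$ at every $X$. They differ only near the tie, and only through moments of order two or more. Both ingredients of the identification strategy are therefore necessary.

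## 5 Conclusion

Fixed effects in small networks do not prevent the identification of peer effects for binary outcomes. Products of the actions of unlinked players remove the correlated effect without distributional assumptions, and logistic shocks extend identification to every network of six or more players. The cost is precision: the minimax rate is slow and deteriorates with network size. Precise estimates from small groups must therefore rest on further restrictions on the group effects.

The analysis assumes a unique equilibrium and no isolated players. I do not claim that the thresholds on distance and size are minimal. The exact rate when only the location of $F$ varies across networks remains open.

## References

Aguirregabiria, V. and Mira, P. (2019). Identification of games of incomplete information with multiple equilibria and unobserved heterogeneity. *Quantitative Economics* 10, 1659–1701.

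Ax, J. (1971). On Schanuel's conjectures. *Annals of Mathematics* 93, 252–268.

Bonhomme, S. (2012). Functional differencing. *Econometrica* 80, 1337–1385.

Boucher, V. and Bramoullé, Y. (2020). Binary outcomes and linear interactions. CEPR Discussion Paper 15505.

Bramoullé, Y., Djebbari, H. and Fortin, B. (2009). Identification of peer effects through social networks. *Journal of Econometrics* 150, 41–55.

Brock, W. and Durlauf, S. (2001). Discrete choice with social interactions. *Review of Economic Studies* 68, 235–260.

Brock, W. and Durlauf, S. (2007). Identification of binary choice models with social interactions. *Journal of Econometrics* 140, 52–75.

Chamberlain, G. (1980). Analysis of covariance with qualitative data. *Review of Economic Studies* 47, 225–238.

Chernozhukov, V., Fernández-Val, I. and Newey, W. (2019). Nonseparable multinomial choice models in cross-section and panel data. *Journal of Econometrics* 211, 104–116.

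Davezies, L., d'Haultfoeuille, X. and Fougère, D. (2009). Identification of peer effects using group size variation. *Econometrics Journal* 12, 397–413.

de Paula, Á. and Tang, X. (2012). Inference of signs of interaction effects in simultaneous games with incomplete information. *Econometrica* 80, 143–172.

Graham, B. (2008). Identifying social interactions through conditional variance restrictions. *Econometrica* 76, 643–660.

Hoderlein, S. and White, H. (2012). Nonparametric identification in nonseparable panel data models with generalized fixed effects. *Journal of Econometrics* 168, 300–314.

Honoré, B. and de Paula, Á. (2021). Identification in simple binary outcome panel data models. *Econometrics Journal* 24, C78–C93.

Honoré, B. and Kyriazidou, E. (2000). Panel data discrete choice models with lagged dependent variables. *Econometrica* 68, 839–874.

Houndetoungan, A. (2026). Count data models with heterogeneous peer effects under rational expectations. *Journal of Applied Econometrics*; arXiv:2405.17290.

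Johnson, E. (2004). Identification in discrete choice models with fixed effects. Working paper, Bureau of Labor Statistics.

Lambotte, M. (2025). Heterogeneity in peer effects for binary outcomes. arXiv:2511.15891.

Lee, L.-F. (2007). GMM and 2SLS estimation of mixed regressive, spatial autoregressive models. *Journal of Econometrics* 137, 489–514.

Lee, L.-F., Li, J. and Lin, X. (2014). Binary choice models with social network under heterogeneous rational expectations. *Review of Economics and Statistics* 96, 402–417.

Lin, Z., Shi, Z. and Zheng, Y. (2026). Social interactions models with latent structures. arXiv:2602.06435.

Manski, C. (1987). Semiparametric analysis of random effects linear models from binary panel data. *Econometrica* 55, 357–362.

Manski, C. (1993). Identification of endogenous social effects: the reflection problem. *Review of Economic Studies* 60, 531–542.

Tsybakov, A. (2009). *Introduction to Nonparametric Estimation*. Springer.

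Volpe, O. (2026). Discrete choice with generalized social interactions. arXiv:2610.27324.

# Appendix

I repeatedly use the following consequence of Assumption 2. Every direction in $\mathcal C$ is the limit of $X/\|X\|$ along a sequence $X\to0$ that avoids any given null set. Hence a homogeneous polynomial of degree $s$ that is $o(\|X\|^s)$ outside a null set vanishes on $\mathcal C$, and so vanishes identically.

## A Proof of Proposition 2

Substitute Lemma 1 into (2) and use $G\mathbf 1=\mathbf 1$ and Assumption 3(i). This gives $\mathbb E[S\mid X]=q(X)+o(\|X\|^2)$, where $q(X)=J'\zeta(X)$ is the vector of quadratic forms defined by
$$q(X)'\tilde\theta=\int\Big[(a'D)\,b'(\tilde c+\tilde\beta GD)-(b'D)\,a'(\tilde c+\tilde\beta GD)\Big]\,d\mu(t). \tag{A.1}$$
Similarly,
$$\mathbb E[a'y\mid X]=\xi(X)+o(\|X\|),\qquad \xi(X)=\int a'D\,d\mu(t).$$
Neither $q$ nor $\xi$ changes when a constant is added to a column of $X$. In Lemma 2, $X$ can therefore range over all $n\times d_x$ matrices.

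**Lemma 2.** *Under Assumptions 1, 3 and 4, $\xi\not\equiv0$. Moreover, $q'\tilde\theta\equiv0$ if and only if $\tilde\theta$ is a multiple of $\theta$.*

*Proof.* Since $D=t(c+\beta GD)$, the integrand in (A.1) vanishes at $\tilde\theta=\theta$.

For the converse, suppose $q'\tilde\theta\equiv0$, and let $\mathcal X_a=\{X:a'X=a'GX=0\}$. By Assumption 4(ii), the row vectors $z_a=(a'X,a'GX)$ and $z_b=(b'X,b'GX)$ can be chosen freely. Write $\tilde\gamma=(\tilde\gamma_1',\tilde\gamma_2')'$, so that $a'\tilde c=z_a\tilde\gamma$ and $b'\tilde c=z_b\tilde\gamma$. It follows that
$$b'\tilde c=0\ \text{ on }\mathcal X_a\quad\Longrightarrow\quad\tilde\gamma=0. \tag{A.2}$$

**Case $\beta\ne0$.** I first find a point of $\mathcal X_a$ at which $\xi\neq0$. Let $K\ge4$ be the dimension of the span of $\{a'G^s\}_{s\ge0}$. The first $K$ of these vectors are independent, and
$$a'(G^K+\Pi_1G^{K-1}+\dots+\Pi_KI)=0$$
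for some real $\Pi_s$. Put $\Pi(z)=1+\Pi_1z+\dots+\Pi_Kz^K$. Its roots are reciprocals of eigenvalues of $G$, so $\Pi>0$ on $(-1,1)$.

For $x\in\mathbb R^n$ and $|z|<1$, the recurrence above gives
$$a'(I-zG)^{-1}x=\sum_{s\ge0}(a'G^sx)z^s=\frac{N(z)}{\Pi(z)},$$
where $N$ is a polynomial of degree at most $K-1$. The map from $(a'G^sx)_{s<K}$ to the coefficients of $N$ is triangular with unit diagonal. Every such $N$ therefore arises from some $x$.

Choose $N(z)=z^2(\gamma_{1\kappa}z+\gamma_{2\kappa})$, with $\kappa$ as in Assumption 3(ii). Then $a'x=a'Gx=0$. Let $X\in\mathcal X_a$ have $x$ as column $\kappa$ and zeros elsewhere. Because $a'(I-zG)^{-1}Gx=N(z)/(z\Pi(z))$,
$$\xi(X)=\beta\int\frac{t^2(\gamma_{1\kappa}\beta t+\gamma_{2\kappa})^2}{\Pi(\beta t)}\,d\mu(t)\ne0 .$$

Now subtract a multiple of $\theta$ from $\tilde\theta$ so that $\tilde\beta=0$. On $\mathcal X_a$, (A.1) reduces to $\xi(X)\,b'\tilde c=0$. A product of two linear forms vanishes on a subspace only if one factor does. Hence $b'\tilde c=0$ on $\mathcal X_a$, and (A.2) gives $\tilde\theta=0$.

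**Case $\beta=0$.** Here $D=tc$, and Assumption 3(ii) gives $\gamma_2\ne0$ and $\mu\{t>0\}>0$. Thus $\xi=(z_a\gamma)\int t\,d\mu\not\equiv0$. On $\mathcal X_a$, (A.1) becomes
$$-\tilde\beta\,(b'c)\,(a'G^2X\gamma_2)\int t^2\,d\mu=0 .$$
By (A.2) and Assumption 4(i), neither linear form vanishes on $\mathcal X_a$. Hence $\tilde\beta=0$. Then (A.1) gives $(z_a\gamma)(z_b\tilde\gamma)=(z_b\gamma)(z_a\tilde\gamma)$ for all $z_a,z_b$. Fixing $z_a$ with $z_a\gamma=1$ shows that $\tilde\gamma$ is a multiple of $\gamma$. ∎

Let an observationally equivalent structure have parameter $\tilde\theta$. Proposition 1, applied to that structure, gives $\mathbb E[S'\tilde\theta\mid X]=O(\|X\|^3)$. Hence $q'\tilde\theta\equiv0$, and $\tilde\theta=\lambda\theta$ by Lemma 2.

The sign of $\lambda$ follows from monotonicity, as in Manski (1987). Since $i$ and $k$ are not linked, under the true structure
$$\mathbb E[(y_i-y_k)(e_i-e_k)'Z\theta\mid X]=\mathbb E[(p_i-p_k)(u_i-u_k)\mid X]\ge0 .$$
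The competing structure implies the same inequality with $\lambda\theta$ in place of $\theta$.

If $\lambda<0$, the expectation is therefore zero, so $p_i=p_k$ almost surely. The same argument gives $p_j=p_k$, and hence $\mathbb E[a'y\mid X]=0$. If $\lambda=0$, all players have equal choice probabilities under the competing structure, and again $\mathbb E[a'y\mid X]=0$. Both cases contradict $\xi\not\equiv0$. ∎

## B Proof of Corollary 1

Let $v_0,\dots,v_4$ be a shortest path, and take $(i,j,k,\ell)=(v_0,v_1,v_3,v_4)$. The two pairs are not linked.

For $s\le3$, the row $a'G^s$ vanishes at players whose distance from $v_0$ exceeds $s+1$. At $v_{s+1}$ it equals $-(G^s)_{v_1v_{s+1}}<0$. This triangular pattern proves (i).

For (ii), suppose $s_1a'+s_2a'G+s_3b'+s_4b'G=0$. Let $\mathcal B$ consist of $v_0$ and her friends. Both $b'$ and $b'G$ vanish on $\mathcal B$. Summing the coordinates in $\mathcal B$ gives
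$$s_2\Big(1-\sum_{v\in\mathcal B}g_{v_1v}\Big)=0 .$$
Since $v_2\notin\mathcal B$ and $g_{v_1v_2}>0$, we get $s_2=0$. Coordinate $v_0$ then gives $s_1=0$, coordinate $v_2$ gives $s_4=0$, and finally $s_3=0$. ∎

## C Proof of Proposition 3

Set $e=0$ in case (i) and $e=1$ in case (ii), so that $n\ge6+2e$.

**Step 1: linearization.** We have
$$\frac{\partial H_i}{\partial p_j}=g_{ij}\Big[\beta^h+\Delta\beta\,\bar p_i+\tfrac12\Delta\beta\,g_{ij}(1-2p_j)\Big].$$
The absolute row sums are at most $|\beta^h|+\frac32|\Delta\beta|<4$, and $\Lambda'\le1/4$, so (3) is a contraction.

In both cases, $H_i(z\mathbf 1)$ does not depend on $i$, and the Jacobian of $H$ at $z\mathbf 1$ is $\beta(z)G$. Here $\beta(z)=\beta$ in case (i), and
$$\beta(z)=\beta^h+\Delta\beta\Big(z+\frac{1-2z}{2\bar d}\Big)$$
in case (ii). Since $\bar d\ge2$, the polynomial $\beta(\cdot)$ determines the peer-effect parameters.

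Write $z$ for the common choice probability at the tie, and let $t(z)=z(1-z)$. Use $H(p)-H(z\mathbf 1)=\beta(z)G(p-z\mathbf 1)+O(\|p-z\mathbf 1\|^2)$ in the proof of Lemma 1. Uniformly in $\alpha$,
$$p=z\mathbf 1+D+O(\|X\|^2),\qquad D=t(z)\big(I-\beta(z)t(z)G\big)^{-1}c .$$
The map from $\alpha$ to $z$ is continuous and strictly increasing. The law of $z$ given $X$ thus converges to a law $\nu^0$ on $(0,1)$ with at least $3+e$ support points.

**Step 2: observable moments.** Let $\mathcal J$ be a set of $s\le n-2$ players that excludes $i$ and $j$. Then
$$\mathbb E\Big[\prod_{k\in\mathcal J}y_k\,\Big|\,X,\alpha\Big]=z^s+O(\|X\|),$$
$$\mathbb E\Big[(y_i-y_j)\prod_{k\in\mathcal J}y_k\,\Big|\,X,\alpha\Big]=z^s(D_i-D_j)+O(\|X\|^2).$$
Mark with tildes the objects of an observationally equivalent structure. By linearity, for every complex polynomial $\phi$ of degree at most $n-2$ and every $v\in\mathbb C^n$ with $v'\mathbf 1=0$,
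$$\mathbb E[\phi(z)\mid X]=\tilde{\mathbb E}[\phi(z)\mid X]+O(\|X\|), \tag{C.1}$$
$$\mathbb E[\phi(z)\,v'D\mid X]=\tilde{\mathbb E}[\phi(z)\,v'\tilde D\mid X]+O(\|X\|^2). \tag{C.2}$$

**Step 3: peer effects.** Take $v\neq0$ with $v'G=\lambda v'$ and $v'\mathbf 1=0$. Then
$$v'D=\frac{t(z)\,v'c}{1-\lambda\beta(z)t(z)},\qquad v'c=v'X(\gamma_1+\lambda\gamma_2).$$
The linear form $v'c$ is not zero, so it is nonzero at some unit vector $X^\circ\in\mathcal C$. Let $c^\circ$ and $\tilde c^\circ$ be the values of $v'c$ and $v'\tilde c$ there. Define the polynomial
$$N(z)=c^\circ\big(1-\lambda\tilde\beta(z)t(z)\big)-\tilde c^\circ\big(1-\lambda\beta(z)t(z)\big),$$
which has degree at most $2+e$. Let $\bar N$ be the polynomial with conjugate coefficients.

Apply (C.2) to $\phi=\bar N\cdot(1-\lambda\tilde\beta t)$, whose degree is at most $4+2e\le n-2$. The right side equals $v'\tilde c\;\tilde{\mathbb E}[\bar Nt\mid X]+O(\|X\|^2)$. By (C.1), $\tilde{\mathbb E}$ can be replaced by $\mathbb E$ in this expression. Divide by $\|X\|$, and let $X\to0$ with $X/\|X\|\to X^\circ$. This gives
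$$\int\frac{t(z)\,|N(z)|^2}{1-\lambda\beta(z)t(z)}\,d\nu^0(z)=0 .$$
Since $|\lambda\beta(z)t(z)|<1$, the reciprocal of the denominator has a positive real part. Hence $N$ vanishes at $3+e$ points, and so identically. Setting $z=0$ gives $\tilde c^\circ=c^\circ$. Then $\lambda c^\circ t\,(\beta-\tilde\beta)\equiv0$, so $\tilde\beta(\cdot)=\beta(\cdot)$.

**Step 4: covariate effects.** Take any $v$ with $v'\mathbf 1=0$. Then $(G'v)'\mathbf 1=0$ and
$$v'D-\beta(z)t(z)\,(G'v)'D=t(z)\,v'c .$$
The same identity holds for $\tilde D$ and $\tilde c$. By (C.1) and (C.2), $\mathbb E[t\mid X]\,v'(c-\tilde c)=O(\|X\|^2)$. Since $\int t\,d\nu^0>0$, the vector $c-\tilde c$ is constant for every $X$.

Suppose the two coefficients of some covariate differ across structures by $(s_1,s_2)\ne0$. Then $s_1I+s_2G=\mathbf 1x'$ for some $x$, and $s_2\neq0$. The zero diagonal of $G$ forces $x=s_1\mathbf 1$. All off-diagonal entries of $G$ are then equal, so $G$ is complete. ∎

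## D Proof of Proposition 4

I use the following theorem of Ax (1971). Let $w_1,\dots,w_s$, with $s\ge1$, be analytic functions of one variable that are linearly independent over $\mathbb Q$ modulo constants. Then $\mathbb C(w_1,\dots,w_s,e^{w_1},\dots,e^{w_s})$ has transcendence degree at least $s+1$ over $\mathbb C$.

**The exceptional set.** By the implicit function theorem, $p$ is analytic in $(\alpha,c)$. Let $\mathcal N$ be the set of $c$ for which $1,p_1,\dots,p_n$ are linearly dependent as functions of $\alpha$. It is invariant under adding constants.

Take $c_i=-iA$ and $\alpha_s=(s+\frac12)A$ for $s=0,\dots,n$. As $A\to\infty$, $p_i(\alpha_s)\to\mathbb 1\{i\le s\}$. For a large fixed $A$, the determinant with rows $(1,p(\alpha_s;c)')$ is therefore an analytic function of $c$ that is not identically zero. It vanishes on $\mathcal N$, so $\mathcal N$ is null.

**Part (i).** Let $u=\alpha\mathbf 1+c+\beta Gp$, and let $o_i=e^{u_i}=p_i/(1-p_i)$. Let $R$ be the rank of $G$. The rows of $G$ sum to one and are not all equal, so $R\ge2$.

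The lattice $\mathcal L=\{k\in\mathbb Z^n:k'G=0\}$ is saturated and, because $G$ is rational, has rank $n-R$. Its elements satisfy $k'\mathbf 1=k'G\mathbf 1=0$, and hence $k'u=k'c$. Whatever the value of the peer effect, the curve $\alpha\mapsto o(\alpha)$ thus lies in
$$V=\Big\{o\in(\mathbb C^*)^n:\ \prod_io_i^{k_i}=e^{k'c}\ \text{ for all }k\in\mathcal L\Big\}.$$
This is a coset of a subtorus, so it is irreducible of dimension $R$.

Choose integer vectors $k_1,\dots,k_{R-1}$ orthogonal to $\mathbf 1$ such that the rows $k_s'G$ are linearly independent. Put $w_s=k_s'u=k_s'c+\beta k_s'Gp$. Since $\beta\ne0$ and $c\notin\mathcal N$, these functions of $\alpha$ are linearly independent modulo constants. Both $w_s$ and $e^{w_s}$ are rational functions of $o$. By Ax's theorem, $\mathbb C(o_1,\dots,o_n)$ has transcendence degree at least $R$. The curve is therefore Zariski dense in $V$.

The mean of a function $\phi(y)$ is
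$$\frac{\sum_y\phi(y)\prod_io_i^{y_i}}{\prod_i(1+o_i)} .$$
If it vanishes for every $\alpha$ under $\beta$, the numerator vanishes on $V$. It then vanishes on the curve for every $\tilde\beta$.

**Part (ii).** Fix $X$, and let $P_\beta(\alpha)$ be the vector of probabilities of the $2^n$ action profiles. By (i), every $P_{\beta+\delta}(\alpha)$ lies in the affine hull of the curve $P_\beta(\cdot)$.

The true law of $y$ given $X$ lies in the relative interior of the convex hull of this curve. Otherwise, an affine function would be nonnegative and not identically zero on the curve, yet have mean zero, contradicting full support. The true law is therefore in the interior, relative to the affine hull, of the convex hull of finitely many points $P_\beta(\alpha_s)$. The $\alpha_s$ can be taken rational. By continuity, it is also a mixture of the points $P_{\beta+\delta}(\alpha_s)$ for all small $\delta$.

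Let $E_\delta$ be the set of $X$ for which no such mixture over finitely many rational points exists. Then $\Pr(E_\delta)\to0$, and $E_\delta$ is empty for small $\delta$ if $X$ has finite support. Outside $E_\delta$, use the matching mixture. It can be chosen measurably, by taking the first suitable set of rationals in an enumeration and the weights of least norm.

On $E_\delta$, keep the true law of $\alpha$. By the contraction property, $u$ changes by $O(\delta)$ uniformly in $(\alpha,X)$, so the likelihood ratio is $1+O(\delta)$. The $\chi^2$ divergence is thus $O(\delta^2)\Pr(E_\delta)=o(\delta^2)$. ∎

## E Proof of Proposition 5

**Part (i).** The integrand in (A.1) is a quadratic form in $X$ with coefficients that are Lipschitz in $t$. Hence $\mathbb E[S\mid X]=J'\zeta(X)+O(\|X\|^3)$ uniformly over $\mathcal P$. A change of variables gives
$$\mathbb E\hat T=\Gamma_hJ+O(h),\qquad \Gamma_h=\int_{\|x\|\le1}\zeta(x)\zeta(x)'\pi(hx)\,dx .$$
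For $h\le h_0$, the smallest eigenvalue of $\Gamma_h$ is at least some $c_0>0$, uniformly over $\mathcal P$. Indeed, no nonzero polynomial vanishes on an open cone, and the possible axes of the cone form a compact set.

Since $S$ is bounded on $\{\|X\|\le1\}$ and $\Pr(\|X\|\le h)=O(h^d)$, each entry of $\hat T$ has variance $O(M^{-1}h^{-d-4})=O(h^2)$. Thus $\mathbb E\|\hat T-\Gamma_hJ\|=O(h)$.

Finally, $J\theta=0$, the first coordinate of $\hat\theta-\theta$ is zero, and $\|\hat T\hat\theta\|\le\|\hat T\theta\|$. Therefore
$$c_0\sigma\|\hat\theta-\theta\|\le\|\Gamma_hJ\hat\theta\|\le\|\hat T\hat\theta\|+\bar\theta\|\hat T-\Gamma_hJ\|\le2\bar\theta\|\hat T-\Gamma_hJ\| .$$

**Part (ii).** I construct two structures that are hard to distinguish. Both have $\gamma_1=e_1$ and $\gamma_2=0$, so $c$ is the first column of $X$.

*Shock distributions.* Fix $\tau>0$ with $2\tau\le\min\{B/4,L/4,1/3\}$. Let $\phi_1$ be the even trapezoid that equals one on $[-1,1]$ and zero outside $[-2,2]$. Let $\phi_2$ be an even density that vanishes on $[-2,2]$, is bounded by $B/4$, and is $L/4$-Lipschitz. For $s\in[0,2\tau]$, let $F_s$ have density $s\phi_1+(1-3s)\phi_2$. This density is bounded by $B/2$ and is $L/2$-Lipschitz, and $F_s(z)=\frac12+sz$ on $[-1,1]$.

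*First structure.* Fix $\beta_0\in(0,\min\{1,\rho_0/B\}]$, small enough that $\theta\in\Theta$. Let $F=F_\tau(\cdot-\beta_0/2)$, so that $t=\tau$. Put $w=(I-\beta_0\tau G)^{-1}c$. Whenever $\|w\|_\infty\le1$, the equilibrium is $p=\frac12\mathbf 1+\tau w$.

The matrix $I-\beta_0\tau G$ is invertible and preserves constant vectors, so some $X\in\mathcal X$ makes the $w_i$ distinct. On a narrow circular cone $\mathcal C$ around it,
$$\min_{i\ne j}|w_i-w_j|\ge c_1\|X\|$$
for some $c_1>0$. Let $X$ be uniform on $\{X\in\mathcal C:\|X\|\le h_0\}$, with $h_0$ so small that $\|w\|_\infty\le1/4$ and $c_1h_0\le1$. Assumption 3 holds, so by Lemma 2 this structure belongs to $\mathcal P$ for suitable constants.

*Second structure, away from the tie.* Let $\beta_1=(1-\delta)\beta_0$ with $\delta$ small, and let $A$ be a large constant. Below, $C$ does not depend on $\delta$ or $A$. For $\|X\|\ge A\delta$, put
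$$\tilde w=c+\beta_1\tau Gw=w-\delta\beta_0\tau Gw,\qquad\varepsilon=c_1\|X\|/4 .$$
Then $\|\tilde w-w\|_\infty\le C\delta\|X\|$. For small $\delta$, the $\tilde w_i$ are at least $2\varepsilon$ apart and lie in $[-\frac12,\frac12]$. Take a smooth $\psi$ supported on $[-1,1]$ with $\psi(0)=1$, and define
$$\tilde F(z)=F_\tau(z)+\tau\sum_i(w_i-\tilde w_i)\,\psi\Big(\frac{z-\tilde w_i}{\varepsilon}\Big).$$
The perturbation is supported in $[-1,1]$, where $F_\tau$ has density $\tau$. It changes the density by at most $C\delta$, and its Lipschitz constant by at most $C\delta/\|X\|\le C/A$. For large $A$ and small $\delta$, $F=\tilde F(\cdot-\beta_1/2)$ is thus a distribution function satisfying Assumption 1, with $|t-\tau|\le C\delta$.

Since $\tilde F(\tilde w_i)=\frac12+\tau w_i$, the equilibrium is again $\frac12\mathbf 1+\tau w$. The two structures generate the same law of $y$ in this region.

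*Second structure, near the tie.* For $\|X\|<A\delta$, draw $F$ as follows.

- With probability $1-\delta$, let $F=F_{\tau/(1-\delta)}(\cdot-\beta_1/2)$. The equilibrium is $\frac12\mathbf 1+\tau w/(1-\delta)$.
- With probability $\delta$, let $F=F_0(\cdot-\beta_1/2)$. The equilibrium is $\frac12\mathbf 1$.

In this region, $\mu_X$ is a fixed law $\mu$ within $W_1$-distance $2\tau\delta$ of the point mass at $\tau$. Away from the tie, $W_1(\mu_X,\mu)\le C\delta\le(C/A)\|X\|$, which is at most $L_\mu\|X\|$ for large $A$. Moreover, $J$ is continuous in $(\theta,\mu)$. After halving $\sigma$, the second structure therefore belongs to $\mathcal P$ for all small $\delta$.

*Distance between the laws.* Let $\epsilon_i=2\tau(2y_i-1)w_i$. Near the tie, the two probabilities of $y$ given $X$ are
$$2^{-n}\prod_i(1+\epsilon_i)\qquad\text{and}\qquad 2^{-n}\Big[\delta+(1-\delta)\prod_i\Big(1+\frac{\epsilon_i}{1-\delta}\Big)\Big].$$
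Their terms of degree zero and one in $\epsilon$ coincide, so they differ by $O(\delta\|X\|^2)$. The first is at least $4^{-n}$. Since $\Pr(\|X\|<A\delta)=O(\delta^d)$, the $\chi^2$ divergence for one network is $O(\delta^{d+6})$.

Take $\delta=c_2M^{-1/(d+6)}$ with $c_2$ small. The divergence between the two samples is then at most $1/4$, and so is their total variation distance. By Le Cam's two-point inequality (Tsybakov, 2009, Chapter 2), every estimator has, under one of the two structures,
$$\mathbb E|\hat\beta-\beta|\ge\tfrac12|\beta_0-\beta_1|\big(1-\tfrac14\big)=\tfrac38\,\beta_0c_2\,M^{-1/(d+6)}.$$
∎
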